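\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, enumerate, amsthm, hyperref}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lin}{span}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sak}{\mathsf{S}}
\newcommand{\Ritt}{\mathsf{R}}
\newcommand\ps[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Ritt constants and divergence of alternating projections]{Ritt constants and the rate of divergence in the method of alternating projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

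\begin{abstract}
Let $T$ be a product of $n$ orthogonal projections chosen, in any order and with repetitions, from a family of $N\ge3$. Then $\|x-Tx\|^2\le n(\|x\|^2-\|Tx\|^2)$, and the known examples of divergent products show that the factor $n$ cannot be replaced by a constant depending only on $N$. We prove that for large $n$ the best factor lies between $n^{\gamma_N}$ and $C_Nn^{1-2/N}$, where $\gamma_N>0$ and $\gamma_N\ge1-CN^{-1}\log N$. The same bounds hold for the largest possible Ritt constant of $T$. In particular, three projections can reverse a unit vector up to an error $\varepsilon$ in a number of steps which is polynomial in $1/\varepsilon$, and a large fixed number of projections can do so almost as quickly as an unlimited number. We deduce that the method of alternating projections converges in norm whenever each subspace recurs after time $n$ within $O(\log n)$ steps, and that for every $\beta>1$ this fails with $O((\log n)^{\beta})$ in place of $O(\log n)$ once $N$ is large. We also estimate, in terms of the Friedrichs number, the rate of convergence for sweeps with repetitions.
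\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $M_1,\dotsc,M_N$ be closed subspaces of a Hilbert space $X$, with orthogonal projections $P_1,\dotsc,P_N$ and intersection $M$. In its general form, the method of alternating projections starts from a vector $x_0\in X$ and an \emph{order}, by which we mean a sequence $(i_n)$ in $\{1,\dotsc,N\}$ taking each value infinitely often. It produces the orbit $x_n=P_{i_n}x_{n-1}$, $n\ge1$, and one hopes that
\begin{equation}\label{conv}
\lim_{n\to\infty}\|x_n-P_Mx_0\|=0.
\end{equation}
This holds for the cyclic order by the theorems of von Neumann \cite{vN49} and Halperin \cite{Hal62}, and by a theorem of Sakai \cite{Sak95} it holds whenever the gaps between consecutive occurrences of each index are bounded. It also holds for almost every order \cite{MCB22}; see \cite{BoKo23, Thi23} for further sufficient conditions. For arbitrary orders Amemiya and Ando \cite{AmAn65} proved in 1965 that the orbit converges weakly. Their question about norm convergence was answered in the negative by Paszkiewicz \cite{Pas12} for $N=5$ and by Kopeck\'a and M\"uller \cite{KoMu14} for $N=3$; see also \cite{KoPa17}.

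Two quantitative properties of the finite products $T=P_{i_n}\cdots P_{i_1}$ lie behind the positive results. The first is an inequality of the form
\begin{equation}\label{sakai}
\|x-Tx\|^2\le A\big(\|x\|^2-\|Tx\|^2\big),\quad x\in X,
\end{equation}
which says that a vector cannot move without losing norm. Sakai proved his theorem by bounding $A$ in terms of the gaps alone, and estimates of a similar kind for arbitrary orders are studied in \cite{KKM09}. The second property is that the numerical range of $T$ lies in a Stolz domain \cite{Cro08, DeDe99}, so that the \emph{Ritt constant}
$$\sup_{|\lambda|>1}|\lambda-1|\,\|(\lambda-T)^{-1}\|$$
is finite. This is the basis of the work of Badea and Seifert \cite{BaSe16} on unconditional convergence and polynomial rates for the cyclic order. We write $\Sak_N(n)$ for the least $A$ such that \eqref{sakai} holds for all products of $n$ factors taken from any family of $N$ orthogonal projections, and $\Ritt_N(n)$ for the supremum of the Ritt constants of these products. The growth of these two quantities in $n$ measures how much of the cyclic theory survives for general orders.

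If all $n$ factors are allowed to be different, then both quantities are of order $n$. For \eqref{sakai} this follows from the Cauchy--Schwarz inequality and the example of $n$ equally spaced lines in the plane, and the possible numerical ranges are described exactly in \cite{JKNSW23}. For fixed $N\ge3$ the examples in \cite{KoMu14, KoPa17} show that $\Sak_N(n)\to\infty$ as $n\to\infty$. However, in order to turn a vector through a right angle with an error of $\varepsilon$ they use about $1/\varepsilon$ well separated time scales, and hence at least exponentially many factors. This leaves open everything between logarithmic and linear growth.

The main result of this paper, Theorem~\ref{main}, is that the growth is polynomial, with an exponent which is less than 1 but tends to 1 as $N\to\infty$. More precisely, there are absolute constants $\gamma,C>0$ such that for $N\ge3$ and all sufficiently large $n$
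\begin{equation}\label{bounds}
n^{\gamma_N}\le \Sak_N(n),\,\Ritt_N(n)\le C_Nn^{1-2/N},\quad\text{where }\ \gamma_N=\max\Big\{\gamma,\,1-\frac{C\log N}{N}\Big\}.
\end{equation}
Thus the distance of the exponent from 1 is determined up to a factor of order $\log N$. The lower bound comes from products $T$ such that $\|Te+e\|\le n^{-\gamma_N}$ for some unit vector $e$.

We give two applications. The first, Corollary~\ref{cor:rate}, concerns sweeps of length $n$ which visit every subspace, and it extends the rate estimates of \cite{BGM11, BaSe16} to this setting. For four subspaces the contraction achieved by such a sweep is controlled by the Friedrichs number alone, whereas for five or more it can deteriorate like a power of $n$. The second, Theorem~\ref{thm:gaps}, shows how far the hypothesis of bounded gaps in Sakai's theorem can be relaxed. Let $\beta_N$ be the supremum of those $\beta$ for which \eqref{conv} holds for all families of $N$ subspaces and all orders with gaps $O((\log n)^\beta)$. We prove that for large $N$
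$$1+\frac1{N-3}\le\beta_N\le1+\frac{C\log N}{N}.$$
So logarithmic gaps, which are those of a random order, are critical for convergence irrespective of the number of subspaces.

The upper bounds rest on an induction on $N$, together with an estimate that goes back to Jones's work on greedy algorithms \cite{Jon87} and is used for projections in \cite{BoKo23}. The lower bound needs a new recursive construction. It is only in the passage from a large fixed number of projections to three that we use the method of \cite{KoMu14, Pas12}.

{\bf Organisation of the paper.}
Section~\ref{sec:upper} contains the upper bounds and Section~\ref{sec:lower} contains the construction. In Section~\ref{sec:proj} we combine the two to obtain \eqref{bounds}, and we then derive the applications.

{\bf Notation.}
Hilbert spaces may be real or complex, except that they are complex when we speak of resolvents or of the numerical range $W(T)$. Our examples are real, and complex ones are obtained by complexification. We write $P_V$ for the orthogonal projection onto a closed subspace $V$, and $P_v$ if $V$ is spanned by a vector $v$. All projections are orthogonal. When a space is enlarged, the operators already defined on it are extended by the identity on its orthogonal complement. Given operators $S_i$, which we call \emph{letters}, and a \emph{word} $w=(i_1,\dotsc,i_n)$ of length $n$, we put $S_w=S_{i_n}\cdots S_{i_1}$. A word in projections can be lengthened by repeating a letter, and this does not change the product. The symbol $C$ stands for a positive absolute constant and $C_N$ for one depending only on $N$. Their values may change from line to line.

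\section{Displacement estimates and Ritt constants}\label{sec:upper}

In this section we fix subspaces $M_1,\dotsc,M_N$ and an orbit $x_k=P_{i_k}x_{k-1}$. For $a\le b$ we let $D(a,b)$ be the diameter of $\{x_a,\dotsc,x_b\}$, and we put
$$E(a,b)=\sum_{a<k\le b}\|x_k-x_{k-1}\|^2,\qquad V(a,b)=\sum_{a<k\le b}\|x_k-x_{k-1}\|.$$
Then $E(a,b)=\|x_a\|^2-\|x_b\|^2$ and $V(a,b)^2\le(b-a)E(a,b)$. We also write $\rho(y)=\max_i\dist(y,M_i)$. The following lemma is the form of Jones's estimate that we need.

\begin{lem}\label{lem:jones}
If $a\le b$ and $m\in\{a,b\}$, then
$$\|x_a-x_b\|^2\le E(a,b)+2V(a,b)\rho(x_m).$$
\end{lem}

\begin{proof}
Since $x_k-x_{k-1}\perp M_{i_k}$, we have $|\ps{x_b-x_a}{y}|\le V(a,b)\rho(y)$ for all $y\in X$. Now $\|x_a-x_b\|^2$ is equal both to $E(a,b)+2\operatorname{Re}\ps{x_b-x_a}{x_b}$ and to $-E(a,b)-2\operatorname{Re}\ps{x_b-x_a}{x_a}$.
\end{proof}

\begin{thm}\label{thm:upper}
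If $N\ge2$, then $D(0,n)^2\le C_Nn^{1-2/N}E(0,n)$ for all $n\ge1$.
\end{thm}

\begin{proof}
We abbreviate $D(0,n)$, $E(0,n)$ and $V(0,n)$ to $D$, $E$ and $V$. Each $x_m$ is at distance at least $D/2$ from one of $x_0,\dotsc,x_n$, so Lemma~\ref{lem:jones} gives
\begin{equation}\label{eq:far}
D^2\le4E+8V\rho(x_m),\quad0\le m\le n.
\end{equation}
Let $N=2$. We may assume that the two letters alternate and that $n\ge2$. Then $\rho(x_m)=\|x_{m+1}-x_m\|$ for $1\le m<n$, so $\rho(x_m)^2\le E/(n-1)$ for some $m$. Hence $D^2\le16E$ by \eqref{eq:far}.

Now let $N\ge3$, assume the result for $N-1$ subspaces, and put $p=(N-1)/(N-2)$. Reading from the left, divide the word $(i_1,\dotsc,i_n)$ into blocks $1,\dotsc,q$, each of which ends as soon as it contains all $N$ letters, and a possibly empty block $q+1$ in which some letter is missing. Let $n_j$ be the length of the $j$th block and let $D_j$ and $E_j$ be the corresponding values of $D(\cdot,\cdot)$ and $E(\cdot,\cdot)$. Apart from its last step, each block involves at most $N-1$ letters. Since $1-2/(N-1)=2/p-1$, the inductive hypothesis gives
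\begin{equation}\label{eq:block}
D_j^p\le C_Nn_j^{1-p/2}E_j^{p/2},\quad1\le j\le q+1.
\end{equation}
If $D^2\le8E$ or $D_{q+1}\ge D/2$, the result follows at once. Otherwise $D_1+\dots+D_q\ge D/2$, and $\rho(x_m)\ge D^2/(16V)$ for all $m$ by \eqref{eq:far}. Each of the first $q$ blocks visits all the subspaces, so $D_j\ge D^2/(16V)$ for $j\le q$. By \eqref{eq:block} and H\"older's inequality,
$$\frac D2\Big(\frac{D^2}{16V}\Big)^{p-1}\le\sum_{j=1}^qD_j^p\le C_Nn^{1-p/2}E^{p/2}.$$
As $V^2\le nE$, it follows that $D^{2p-1}\le C_Nn^{1/2}E^{(2p-1)/2}$. This is the required estimate, because $1/(2p-1)=1-2/N$.
\end{proof}

\begin{cor}\label{cor:ritt}
Let $N\ge3$ and $T=P_{i_n}\cdots P_{i_1}$. Then
$$|1-z|\le C_Nn^{1-2/N}(1-|z|),\quad z\in W(T),$$
and the Ritt constant of $T$ is at most $C_Nn^{1-2/N}$.
\end{cor}

\begin{proof}
We may assume that $n=2^q$. Let $\|x_0\|=1$ and put $\Phi(a,b)=\ps{x_a-x_b}{x_b}$. Then $\Phi(k-1,k)=0$ for all $k$, and
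$$\Phi(a,b)=\Phi(a,m)+\Phi(m,b)+\ps{x_a-x_m}{x_b-x_m},\quad a\le m\le b.$$
By Theorem~\ref{thm:upper} the last term has modulus at most $C_N(b-a)^{1-2/N}E(a,b)$. Repeated bisection therefore gives
$$|\Phi(0,n)|\le C_N\sum_{l=1}^q2^{l(1-2/N)}E(0,n)\le C_Nn^{1-2/N}E(0,n).$$
For $z=\ps{Tx_0}{x_0}$ we have $1-z=\Phi(0,n)+\|x_0-x_n\|^2$ and $E(0,n)\le2(1-|z|)$, which proves the first claim. If $|\lambda|>1$ and $z\in W(T)$, then $1-|z|\le|\lambda-z|$ and so $|\lambda-1|\le C_Nn^{1-2/N}|\lambda-z|$. The second claim follows, since $\|(\lambda-T)^{-1}\|\le1/\dist(\lambda,W(T))$.
\end{proof}

The next consequence will be used in both of our applications.

\begin{cor}\label{cor:window}
Let $N\ge4$ and suppose that every letter occurs among $i_{a+1},\dotsc,i_b$. Then there exists $m$ with $a<m\le b$ such that
$$\rho(x_m)^2\le C_N(b-a)^{1-2/(N-2)}E(a,b).$$
\end{cor}

\begin{proof}
Let $(i_m,\dotsc,i_l)$ be a shortest block of consecutive terms of $(i_{a+1},\dotsc,i_b)$ containing every letter. Then $\rho(x_m)\le D(m,l-1)+\|x_l-x_{l-1}\|$. By minimality the letters $i_m$ and $i_l$ are different and do not occur among $i_{m+1},\dotsc,i_{l-1}$. So $D(m,l-1)$ can be estimated by Theorem~\ref{thm:upper} for $N-2$ subspaces.
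\end{proof}

\section{Reflections as products of few projections}\label{sec:lower}

Our goal here is to reverse a vector, with a small loss of norm, by a short word in few projections. All spaces in this section are real and finite-dimensional.

We work with damped reflections, and return to projections only at the end. For $0<\tau\le1/2$ let $\D_\tau$ be the class of self-adjoint operators $S$ such that $(\tau-1)I\le S\le I$. It contains all projections. An operator $I-\omega P_\nu$ with $\|\nu\|=1$ will be called \emph{elementary}, with \emph{normal} $\nu$.

For $0<\tau\le1/4$, a \emph{$\tau$-system} consists of a space $X$, a unit vector $e\in X$ called the \emph{base vector}, finitely many letters $S_i\in\D_\tau$ and a word $w$. Given $\kappa\ge1$, we say that the system has \emph{gain} $\kappa$ if
$$\ps{S_we}{e}\le-1+\tau/\kappa.$$
A triple $(Q,K,L)$ is \emph{admissible} if for every $\tau\in(0,1/4]$ there is a $\tau$-system with at most $Q$ letters, gain $K$ and a word of length at most $L$. We shall also need a finer description. A system is of \emph{type} $(a,b,\ell,\kappa,\eta)$ if it has gain $\kappa$, its word has length at most $\ell$, and its letters are divided into
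\begin{itemize}
\item at most $a$ \emph{idle letters}, which fix $e$, and
\item at most $b$ \emph{ports}, which have the form $I-\omega P$ for a projection $P$ with $\|Pe\|\le\eta$.
\end{itemize}
Note that necessarily $b\ge1$.

The plan is as follows. If a copy of one system is substituted for each letter of another, then gains and lengths multiply. The idle letters can be shared between the copies, so that only the ports are duplicated. When $\eta$ is small we can do better: the number of ports can be reduced by changing the base vector, and $Q$ copies of a port can be replaced by a single one with the help of $O(\log Q)$ idle letters. Making $\eta$ small lengthens the word, but this price has to be paid only once for a long chain of substitutions.

We begin with a damped version of the example of equally spaced lines.

\begin{lem}\label{lem:step}
Let $0<\tau'\le\tau\le1/2$.
\begin{enumerate}[\upshape(a)]
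\item If $\|u\|^2-\|v\|^2\ge\tau\|u-v\|^2>0$, then there is an elementary operator in $\D_\tau$ with normal parallel to $u-v$ which maps $u$ to $v$.
\item Let $S\in\D_{\tau'}$ be an elementary operator on $X$ with normal $\nu$, and let $\zeta$ be a unit vector orthogonal to $X$. Then $S$ agrees on $X$ with a product of at most $12\tau/\tau'$ elementary operators in $\D_\tau$ whose normals lie in $\lin\{\nu,\zeta\}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), take $I-\omega P_{u-v}$ with
$$\omega=\frac{2\|u-v\|^2}{\|u-v\|^2+\|u\|^2-\|v\|^2}\le\frac2{1+\tau}\le2-\tau.$$
For (b), write $S\nu=(\varepsilon-1)\nu$. We may assume that $\tau'\le\varepsilon<\tau$. Let $p=\lceil11\tau/\tau'\rceil$ and $\mu=(1-\varepsilon)^{1/p}$, so that $\tau'/p\le1-\mu\le1/p$, and put
$$z_j=\mu^j\big(\cos(\pi j/p)\nu+\sin(\pi j/p)\zeta\big),\quad0\le j\le p.$$
Then $\|z_{j-1}\|^2-\|z_j\|^2\ge\mu^{2j-2}\tau'/p$ and $\|z_{j-1}-z_j\|^2\le11\mu^{2j-2}/p^2$, so (a) applies to each pair $z_{j-1},z_j$. The resulting product maps $\nu=z_0$ to $z_p=S\nu$ and fixes $X\ominus\RR\nu$.
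\end{proof}

Applying (b) to the operator $\tau/K-1$ on $\RR$, we see that
\begin{equation}\label{eq:zeno}
(12K,K,12K)\ \text{is admissible for all }K\ge1.
\end{equation}
Moreover, a port $I-\omega P$ with $Pe\ne0$ is the product of the elementary port $I-\omega P_{Pe}$ and an idle letter, and a port with $Pe=0$ may be regarded as idle. So by (b) a $\tau$-system of type $(a,b,\ell,\kappa,\eta)$ can be replaced by one of type $(a+b,24b,25\ell,\kappa,\eta)$ whose ports are elementary and lie in $\D_{2\tau}$. We call this \emph{preparing} the system.

The next lemma provides systems with small $\eta$. It uses the geometric phase acquired along a small loop of complex lines; see \cite{Ber87}.

\begin{lem}\label{lem:slow}
There is an absolute constant $b_0$ such that, for $0<\eta\le1$ and $0<\tau\le1/4$, there exists a $\tau$-system of type $(0,b_0,C\eta^{-2},1,\eta)$.
\end{lem}

\begin{proof}
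Let $m$ be a positive multiple of 4. Put $\varphi=\pi/m$, $c=(\cos\varphi+\sin\varphi)^{-1}$ and $\mu=(1-\tau)^{1/m}$, and consider the unit vectors
$$u_j=c^{1/2}\ee^{-\ii j\varphi}\big((\cos\varphi)^{1/2},\,\ii^j(\sin\varphi)^{1/2}\big)\in\CC^2.$$
Then $u_m=-u_0$, and the complex inner product of $u_j$ and $u_{j-1}$ is the real number $c$. Let $v_j=u_{j-1}-\mu u_j$. The number $\|v_j\|^2=(1-\mu)^2+2\mu(1-c)$ lies between $1/(Cm)$ and $C/m$, and $1-\mu^2\ge\tau/m$.

Regard $\CC^2$ as $\RR^4$. By Lemma~\ref{lem:step}(a) there is a number $\omega$, independent of $j$, such that $I-\omega P_{v_j}$ lies in $\D_{\tau/C}$ and maps $u_{j-1}$ to $\mu u_j$. Since $\ii v_j$ is orthogonal in $\RR^4$ to both $u_{j-1}$ and $u_j$, the same is true of $S_j=I-\omega P_{\CC v_j}$. Thus $S_m\cdots S_1u_0=(\tau-1)u_0$. As $v_{j+4}=\ee^{-4\ii\varphi}v_j$, there are at most four different operators $S_j$, and each is a product of two elementary ones with normals in $\CC v_j$. The first coordinate of $v_j$ is $O(m^{-1})$ and the second coordinate of $u_0$ is $O(m^{-1/2})$, so $\|P_{\CC v_j}u_0\|\le Cm^{-1/2}$. It remains to take $u_0$ as the base vector, to choose $m$ of order $\eta^{-2}$ and to apply Lemma~\ref{lem:step}(b) to the eight elementary operators.
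\end{proof}

Both of our methods for saving letters are based on the following identity. It allows us to tilt the normal of a port out of the space in which the port is used.

\begin{lem}\label{lem:swap}
Let $V$ and $\Xi$ be orthogonal subspaces containing unit vectors $\nu$ and $\xi$ respectively, and let $S=I-\omega P_\nu\in\D_{2\tau}$. There exists $\omega'\in[0,2-\tau]$, depending only on $\omega$ and $\tau$, such that $S$ agrees on $V$ with $GUFU$, where
$$U=I-\omega'P_{\nu-\xi},\qquad F=I-(2-\tau)P_\Xi,\qquad G=I-P_\Xi.$$
\end{lem}

\begin{proof}
If $\omega'=2t$, then $U\nu=(1-t)\nu+t\xi$ and $U\xi=t\nu+(1-t)\xi$. Hence $GUFU$ fixes $V\ominus\RR\nu$ and multiplies $\nu$ by $(1-t)^2-(1-\tau)t^2$. As $t$ runs from $0$ to $1-\tau/2$, this number runs from $1$ to $\tau^3/4-(1-\tau)^2\le2\tau-1$, so it takes the value $1-\omega$.
\end{proof}

We now show that the ports of a system with small $\eta$ can be exchanged for those of a second system, which is allowed to have a much smaller gain.

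\begin{lem}\label{lem:ports}
Suppose there are $\tau$-systems of types $(a,b,\ell,\kappa,\eta)$ and $(a,b',\ell,\kappa',1)$, where $\kappa\ge2$, $0<\eta\le1$ and $\kappa'\ge\kappa\eta^2/2$. Then there is a $\tau$-system of type $(a+Cb,\,b'+2,\,C\ell,\,\kappa/2,\,\eta)$.
\end{lem}

\begin{proof}
Prepare the first system. Let $X$, $e$ and $w$ be its space, base vector and word, and write $\ps{S_we}{e}=-r$. Adjoin a plane $\Xi$ with orthonormal basis $\xi,\xi'$. The new base vector will be $e'=(e+\eta\xi)/(1+\eta^2)^{1/2}$. For a port with normal $\nu$ let $t=\ps\nu e/\eta\in[-1,1]$, and apply Lemma~\ref{lem:swap} with $V=X$ and the unit vector $t\xi+(1-t^2)^{1/2}\xi'\in\Xi$. The resulting letter $U$ fixes $e'$, and the letters $F$ and $G$ are the same for all ports. Replacing each port in $w$ by $GUFU$, we obtain a word $\tilde w$ which has the same effect as $w$ on $X$.

Next identify the base vector of the second system with $g=(e'-e)/\|e'-e\|$, and take its orthogonal complement $Y$ in that system to be orthogonal to $X\oplus\Xi$. Let $w'$ be the word of this system, write $\ps{S_{w'}g}{g}=-r'$, and put $\Lambda=\lin\{e,e'\}$. On $\Lambda$ the operator $P_\Lambda S_{w'}$ agrees with $R=I-(1+r')P_g$, and
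$$c:=\ps{Re'}{e}=\ps{Re}{e'}=1-\tfrac14(1-r')\|e'-e\|^2\ge1-\frac{\tau\eta^2}{4\kappa'}\ge1-\frac\tau{2\kappa}.$$
The new word is the one corresponding to $T=S_{w'}P_\Lambda S_{\tilde w}GP_\Lambda S_{w'}$. Since $GP_\Lambda S_{w'}e'=ce$ and $P_\Lambda S_{\tilde w}e=-re$, we have $\ps{Te'}{e'}=-rc^2\le-1+2\tau/\kappa$.

The idle letters of the two systems act non-trivially only on $X\ominus\RR e$ and on $Y$ respectively. The orbit of $e'$ lies in $\Lambda\oplus Y$ during $w'$ and in $X\oplus\Xi$ during $\tilde w$. We may therefore pair off the two families of idle letters, as far as possible, and replace both members of each pair by their product, without changing the orbit. Counting also $P_\Lambda$ and the letters $U$, this leaves at most $a+25b+1$ idle letters. The ports are $F$, $G$ and the ports of the second system. They satisfy the required bound because $\|P_\Xi e'\|\le\eta$ and $|\ps{e'}g|\le\eta$.
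\end{proof}

We come to substitution. Part (b) of the next lemma is the step in which the number of letters is reduced.

\begin{lem}\label{lem:subst}
Let $(Q,K,L)$ be admissible, with $2\le Q\le L$ and $4\le K\le L$, and suppose there is a $\tau$-system of type $(a,b,\ell,\kappa,\eta)$.
\begin{enumerate}[\upshape(a)]
\item There is a $\tau$-system of type $(a+1,\,Qb,\,2L\ell,\,K\kappa,\,\eta)$.
\item If $\eta\le L^{-8}$, then there is a $\tau$-system of type
$$\big(a+C(b+\log Q),\ Cb,\ CL\ell\log Q,\ K\kappa/2,\ Q^{1/2}\eta\big).$$
\end{enumerate}
\end{lem}

\begin{proof}
We call the given system the inner system. Let $X$, $e$ and $w$ be its space, base vector and word, write $\ps{S_we}e=-r$, and put $\tau'=\tau/\kappa$. By admissibility there is a $\tau'$-system, the outer system, with at most $Q$ letters $A_\alpha$, gain $K$ and length at most $L$. Let $H$ be its space and $e_0$ its base vector.

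(a) Every positive contraction $B$ on $H$ is the compression of a projection on $\tilde H=H\oplus H$, namely the one with diagonal entries $B$, $I-B$ and off-diagonal entries $(B-B^2)^{1/2}$. Since $r\ge1-\tau'$, there are therefore projections $\Pi_\alpha$ on $\tilde H$ such that
\begin{equation}\label{eq:dil}
A_\alpha=P_H\big(I-(1+r)\Pi_\alpha\big)|_H.
\end{equation}
Let $Z=\RR e\oplus\bigoplus_\alpha Z_\alpha$, where each $Z_\alpha$ is a copy of $X\ominus\RR e$, and let $J_\alpha$ be the natural isometry of $X$ onto $\RR e\oplus Z_\alpha\subset Z$. We work in $\tilde H\otimes Z$ with base vector $e_0\otimes e$. Each idle letter $S$ of the inner system gives one idle letter
$$I\otimes\Big(I-\sum_\alpha J_\alpha(I-S)J_\alpha^*\Big),$$
which lies in $\D_\tau$ because the summands act on the orthogonal spaces $Z_\alpha$. Each port $I-\omega P$ gives, for every $\alpha$, an \emph{$\alpha$-port} $I-\omega\,\Pi_\alpha\otimes J_\alpha PJ_\alpha^*$. Let $w_\alpha$ be the word $w$ written in these idle letters and the $\alpha$-ports. For $x\in H$ it maps $x\otimes e$ to
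$$(I-\Pi_\alpha)x\otimes e+\Pi_\alpha x\otimes J_\alpha S_we,$$
and the orbit stays in $\tilde H\otimes J_\alpha X$. By \eqref{eq:dil} the projection onto $H\otimes e$, which is a further idle letter, maps this vector to $A_\alpha x\otimes e$. Replacing each letter $A_\alpha$ of the outer word by $w_\alpha$ followed by this projection proves (a).

(b) We first modify the outer system so that, whenever a letter $A_\alpha$ is applied, the current vector carries a small record of $\alpha$. Let $d=\lceil\log_2Q\rceil$ and take the labels $\alpha$ to be distinct elements of $\{0,1\}^d$. Let $Y$ have an orthonormal basis consisting of a vector $h$ and vectors $f_{\beta,j}$, where $\beta\in\{0,1\}^d$ and $1\le j\le d$. Put $f_\beta=d^{-1/2}\sum_jf_{\beta,j}$ and
$$s=1-\tau',\qquad\theta=(16dKL)^{-1/2},\qquad\delta=s^{3d}\theta,\qquad h_\alpha=\frac{h+\delta f_\alpha}{(1+\delta^2)^{1/2}}.$$

The cyclic shift of the coordinates of $\{0,1\}^d$ is a product of two involutions. Together with the identity and the map which changes the first coordinate, this gives four involutions $\pi$, and any $\alpha$ can be reached from $0$ by applying exactly $3d$ of them. To each $\pi$ we associate the operator in $\D_{\tau'}$ which fixes $h$ and maps $f_{\beta,j}$ to $sf_{\pi(\beta),j}$. Next let $\mu=1-2\tau'\theta^2$. If $u,v$ are unit vectors with $\|u-v\|\le\theta$, then $\|u-\mu v\|^2\le2\theta^2$, so by Lemma~\ref{lem:step}(a) some operator in $\D_{\tau'}$ maps $u$ to $\mu v$. Let $B_1$ and $B_2$ be such operators for the pairs $(u,v)$ obtained by normalising $(h,h+\theta f_0)$ and $(h+s^{6d}\theta f_0,h)$ respectively.

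We let these six operators act on the second factor of $H\otimes Y$, and we put $A'_\alpha=I-(I-A_\alpha)\otimes P_{h_\alpha}$. Replace each letter $A_\alpha$ of the outer word by the following sequence: $B_1$, then $3d$ letters leading from $0$ to $\alpha$, then $A'_\alpha$, then the same $3d$ letters in reverse order, and then $B_2$. If this sequence is applied to $x\otimes h$, then the current vector lies in $H\otimes h_\alpha$ when $A'_\alpha$ is reached, and the result is $cA_\alpha x\otimes h$, where
$$c=\mu^2\Big(\frac{1+s^{12d}\theta^2}{1+\theta^2}\Big)^{1/2}\ge(1-4\tau'\theta^2)(1-12d\tau'\theta^2)\ge1-\frac{\tau'}{KL}.$$
So we have a $\tau'$-system with base vector $e_0\otimes h$, gain $K/2$ and length at most $(6d+3)L$.

Now prepare the inner system and substitute it into this new outer system as in (a), using the projection $\Pi_\alpha\otimes P_{h_\alpha}$ for the letter $A'_\alpha$. We obtain a $\tau$-system on $\tilde H\otimes Y\otimes Z$ with base vector $e_0\otimes h\otimes e$, gain $K\kappa/2$ and at most $a+b+1$ idle letters. The six auxiliary letters contribute at most $Cb$ ports, which we keep. It remains to deal with the ports coming from the letters $A'_\alpha$. From now on $\alpha$ and $\beta$ range over the labels of these letters.

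Fix a port $I-\omega P_\nu$ of the prepared inner system, and let $\lambda=\ps\nu e$. The corresponding $\alpha$-port is $I-\omega\,\Pi_\alpha\otimes P_{\nu_\alpha}$, where $\nu_\alpha=h_\alpha\otimes J_\alpha\nu$. It is applied only to vectors in $\tilde H\otimes V_\alpha$, where $V_\alpha=h_\alpha\otimes J_\alpha X$. For $\beta\ne\alpha$ choose a coordinate $j(\alpha,\beta)$ in which $\alpha$ and $\beta$ differ, and put
$$\xi'_\alpha=\frac{\lambda d^{1/2}}{\delta(1+\delta^2)^{1/2}}\sum_{\beta\ne\alpha}f_{\beta,j(\alpha,\beta)}\otimes e.$$
Then, for $\beta\ne\alpha$ and $y\in X$,
\begin{equation}\label{eq:cancel}
\ps{\xi'_\alpha}{h_\beta\otimes J_\beta y}=\frac{\lambda\ps ye}{1+\delta^2}=\ps{\nu_\alpha}{h_\beta\otimes J_\beta y}.
\end{equation}
In particular, the Gram matrix of the unit vectors $\nu_\alpha$ has all its off-diagonal entries equal to $\lambda^2/(1+\delta^2)$, so it is at least $(1-\eta^2)I$. On the other hand $s^{3d}\ge4^{-d}\ge(2Q)^{-2}$, and so
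$$\sum_\alpha\|\xi'_\alpha\|^2\le dQ^2\eta^2\delta^{-2}\le256\,d^2KLQ^6\eta^2\le256L^{10}\eta^2\le\tfrac1{16}.$$
Hence the Gram matrix of the $\nu_\alpha$ dominates that of the $\xi'_\alpha$. We can therefore adjoin a space $\Xi_0=\RR^{2^d}$ to $Y\otimes Z$ and find $\xi_\alpha\in\xi'_\alpha+\Xi_0$ such that $\ps{\xi_\alpha}{\xi_\beta}=\ps{\nu_\alpha}{\nu_\beta}$ for all $\alpha,\beta$. By \eqref{eq:cancel} we have $\nu_\beta-\xi_\beta\perp V_\alpha$ whenever $\beta\ne\alpha$. Interchanging $\alpha$ and $\beta$ gives $\ps{\nu_\beta}{\xi_\alpha}=\ps{\nu_\beta}{\nu_\alpha}=\ps{\xi_\beta}{\xi_\alpha}$, so that in fact
\begin{equation}\label{eq:orth}
\nu_\beta-\xi_\beta\perp V_\alpha+\RR\xi_\alpha,\quad\beta\ne\alpha.
\end{equation}
In particular $\Pi=\sum_\beta\Pi_\beta\otimes P_{\nu_\beta-\xi_\beta}$ is a projection.

For $1\le j\le d$ and $\epsilon\in\{0,1\}$ let $\Xi_{j,\epsilon}$ be the span of the vectors $f_{\beta,j}\otimes e$ with $\beta_j\ne\epsilon$. These spaces and $\Xi_0$ are orthogonal to one another and to $h\otimes e$. The space $\Xi(\alpha)=\Xi_0\oplus\bigoplus_j\Xi_{j,\alpha_j}$ contains $\xi_\alpha$ and is orthogonal to $V_\alpha$. With $\omega'$ as in Lemma~\ref{lem:swap}, let
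$$U=I-\omega'\Pi,\qquad F_\alpha=I-(2-\tau)I\otimes P_{\Xi(\alpha)},\qquad G_\alpha=I-I\otimes P_{\Xi(\alpha)}.$$
By \eqref{eq:orth}, only the summand $\beta=\alpha$ of $\Pi$ acts on $\tilde H\otimes(V_\alpha+\RR\xi_\alpha)$, and this space is invariant under all three operators. So Lemma~\ref{lem:swap} shows that $G_\alpha UF_\alpha U$ agrees with the $\alpha$-port on $\Ran(\Pi_\alpha)\otimes V_\alpha$, while both are the identity on $\Ker(\Pi_\alpha)\otimes V_\alpha$. We may thus replace the $\alpha$-port by $G_\alpha UF_\alpha U$.

The letter $U$ does not depend on $\alpha$. Since $\xi_\beta\perp h\otimes e$ and $|\ps{\nu_\beta}{h\otimes e}|\le\eta$, it is a port with $\|\Pi(e_0\otimes h\otimes e)\|^2\le Q\eta^2$. Each of $F_\alpha$ and $G_\alpha$ is the product of the $d+1$ analogous operators associated with the summands of $\Xi(\alpha)$. These form a family of $4d+2$ idle letters, which depends neither on $\alpha$ nor on $\nu$. Making this replacement for each of the at most $24b$ ports of the inner system multiplies the length of $w_\alpha$ by at most $2d+4$. As the letters $A'_\alpha$ occur at most $L$ times in all, the total length is at most $CdL\ell$. This proves (b).
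\end{proof}

We now perform $k$ substitutions in a row. The essential points are that the number of letters grows only slightly faster than $k$, and that the factor $L^{16}$, which is the cost of making $\eta$ small, appears only once.

\begin{prp}\label{prp:chain}
Let $(Q,K,L)$ be admissible, with $2\le Q\le L$ and $4\le K\le L$, and let $k\ge2$ be an integer. Then the following triples are admissible:
\begin{enumerate}[\upshape(a)]
\item $\big(CQk\log k,\ (K/4)^k,\ C^kL^{k+16}\big)$;
\item $\big(Ck\log(kQ),\ (K/4)^k,\ (CQ)^{3k}L^{k+16}\big)$.
\end{enumerate}
\end{prp}

\begin{proof}
Fix $\tau\in(0,1/4]$. For $0<\eta\le L^{-8}$ let $s(\eta)\ge1$ be the largest integer $s$ such that $L^s\le\eta^{-2}$. For $0\le j\le k$ let $m(j,\eta)$ be the least integer $m\ge0$ such that $j\le(2^m-1)s(\eta)$. Then $b_0+2m(j,\eta)\le b$, where $b=b_0+2\lceil\log_2(k+1)\rceil$. In case (a) put $a_1=Qb$ and $B_1=1$, and in case (b) put $a_1=b+\log Q$ and $B_1=Q^2$. Let $a=C_0a_1$ and $B=C_0B_1$, where $C_0$ is a large absolute constant. We claim that for all such $j$ and $\eta$ there is a $\tau$-system $\Sigma(j,\eta)$ of type
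$$\big(ja,\ b_0+2m(j,\eta),\ B^{j+1}L^j\eta^{-2},\ (K/4)^j,\ \eta\big).$$
The proposition follows on taking $j=k$ and $\eta=L^{-8}$.

For $j=0$ the claim is Lemma~\ref{lem:slow}. Let $j\ge1$ and assume the claim for all smaller values of $j$ and all $\eta$. Apply Lemma~\ref{lem:subst}(a) to $\Sigma(j-1,\eta)$ in case (a), and Lemma~\ref{lem:subst}(b) to $\Sigma(j-1,Q^{-1/2}\eta)$ in case (b). Either way we obtain a system of type
\begin{equation}\label{eq:first}
\big((j-1)a+Ca_1,\ Ca_1,\ CB_1B^jL^j\eta^{-2},\ 2(K/4)^j,\ \eta\big),
\end{equation}
where $C\ge1$ does not depend on $C_0$.

Now let $s=\min\{j,s(\eta)\}$ and $\eta'=L^{-s/2}\eta$, and consider $\Sigma(j-s,\eta')$. It has at most $(j-1)a$ idle letters, length at most $B^jL^j\eta^{-2}$ and gain $(K/4)^{j-s}\ge(K/4)^j\eta^2$. Moreover,
$$m(j-s,\eta')\le m(j,\eta)-1.$$
This is clear if $s=j$. Otherwise $s=s(\eta)$ and $s(\eta')=2s$, and $j\le(2^m-1)s$ implies that $j-s\le(2^{m-1}-1)2s$. Applying Lemma~\ref{lem:ports} to the system \eqref{eq:first} and to $\Sigma(j-s,\eta')$ therefore gives $\Sigma(j,\eta)$, provided $C_0$ is large enough.
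\end{proof}

\begin{thm}\label{thm:adm}
There are absolute constants $A$ and $k_0$ such that the triple $(Ak\log k,\,K,\,K^{1+A/k})$ is admissible for all integers $k\ge k_0$ and all $K$ with $\log K\ge k^4$.
\end{thm}

\begin{proof}
We first record two consequences of Proposition~\ref{prp:chain}. In both of them $A_1$ is a suitable absolute constant and $k\ge k_0$, where $k_0\ge4A_1$ is large.

(i) \emph{If $k^2\le\log K\le k^4$, then $(\ee^k,K,K^{1+A_1/k})$ is admissible.} Indeed, let $j=\lceil2k^{-1}\log K\rceil$ and $K_1=4K^{1/j}\le4\ee^{k/2}$. By \eqref{eq:zeno} we may apply Proposition~\ref{prp:chain}(a) to $(12K_1,K_1,12K_1)$, with $j$ in place of $k$. The gain is $K$, the number of letters is at most $C\ee^{k/2}j\log j\le\ee^k$, and the length is at most $K\ee^{C(j+k)}\le K^{1+A_1/k}$.

(ii) \emph{Let $\log K\ge k^3$ and $K_1=4K^{1/k}$. If $(Q,K_1,K_1^{1+\varepsilon})$ is admissible, where $2\le Q\le\ee^{2k}$ and $0\le\varepsilon\le1$, then so is $(Ck\log(kQ),K,K^{1+\varepsilon+A_1/k})$.} Indeed, $Q\le K_1$, so Proposition~\ref{prp:chain}(b) applies. The logarithm of the resulting length is at most
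$$Ck^2+(1+\varepsilon)(1+16/k)(\log K+k\log4)\le(1+\varepsilon+A_1/k)\log K.$$

Next we show that
\begin{equation}\label{eq:expk}
(\ee^k,K,K^{1+2A_1/k})\ \text{is admissible if $k\ge k_0$ and }\log K\ge k^2.
\end{equation}
We use induction on $\lfloor\log K\rfloor$, for all $k$ simultaneously. If $\log K\le k^4$ we apply (i). Otherwise $K_1=4K^{1/k}$ satisfies $(2k)^2\le\log K_1\le\log K-1$. By the inductive hypothesis with $2k$ in place of $k$, the triple $(\ee^{2k},K_1,K_1^{1+A_1/k})$ is admissible. Since $Ck\log(k\ee^{2k})\le\ee^k$, (ii) gives \eqref{eq:expk}.

Finally let $\log K\ge k^4$, $K_1=4K^{1/k}$ and $K_2=4K_1^{1/k}$. We start from \eqref{eq:expk} for $K_2$ and apply (ii) twice. The number of letters falls first to $Ck^2$ and then to $Ck\log k$, and the final length is at most $K^{1+4A_1/k}$.
\end{proof}

\begin{cor}\label{cor:proj}
Let $N\ge N_0$, where $N_0$ is an absolute constant. For all sufficiently large $n$ there are a product $T$ of $n$ factors taken from a family of $N$ projections and a unit vector $e$ such that $\|Te+e\|\le n^{-1+CN^{-1}\log N}$.
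\end{cor}

\begin{proof}
Let $k=\lfloor N/(21A\log N)\rfloor$ and define $K$ by $22K^{1+A/k}=n$. For large $n$, Theorem~\ref{thm:adm} provides a $\frac14$-system with at most $Ak\log k$ letters, gain $K$ and length at most $n/22$. We use it as the outer system in the proof of Lemma~\ref{lem:subst}(a). The inner system consists of the projections onto the lines in $\RR^2$ at angles $\pi j/20$, $1\le j\le20$, to the base vector, taken in this order and all regarded as ports. Here $r=\cos^{20}(\pi/20)>3/4$, so \eqref{eq:dil} can be satisfied, and all the resulting letters are projections. Appending the projection onto the new base vector $e$, we obtain a word of length at most $n$ in at most $20Ak\log k+2\le N$ projections. Its product $T$ satisfies $\|Te+e\|\le1/K\le n^{-1+A/k}$ for large $n$.
\end{proof}

The last lemma of this section is a quantitative form of the device of nested subspaces from \cite{KoMu14, KoPa17, Pas12}.

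\begin{lem}\label{lem:three}
Let $P_1,\dotsc,P_N$ be projections on $H$ and let $t\ge2$ be an integer. There are three projections on a space containing $H$, and products $T_1,\dotsc,T_N$ of these with at most $t^{5N^2}$ factors each, such that $\|T_jx-P_jx\|\le3t^{-1/2}\|x\|$ for all $x\in H$ and $1\le j\le N$.
\end{lem}

\begin{proof}
In $H_1=H\oplus H^N$ consider the increasing subspaces
$$X_j=\Big\{\Big(\sum_{i\le j}t^iP_iy_i,\ y_1,\dotsc,y_j,0,\dotsc,0\Big):y_i\in H\Big\},\quad1\le j\le N.$$
By the formula for the projection onto a graph, $P_HP_{X_j}|_H=I-A_j$, where $A_j=(I+\sum_{i\le j}t^{2i}P_i)^{-1}$. Let $s=t^{2j-1}$ and let $x\in H$ be a unit vector. If $P_jx=x$, then $\ps{A_jx}x\le t^{-2j}$, and if $P_jx=0$, then $\ps{A_j^{-1}x}x\le2t^{2j-2}$. For $0<\lambda\le1$ we have $(1-(1-\lambda)^s)^2\le s\lambda$ and $(1-\lambda)^{2s}\le(2s\lambda)^{-1}$. So in both cases $\|(I-A_j)^sx-P_jx\|^2\le1/t$, and hence $\|(I-A_j)^s-P_j\|\le2t^{-1/2}$.

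Put $u=t^{2N}$, $X_0=\{0\}$ and $X_{N+1}=H_1$. Let $B$ be the positive contraction on $H_1$ which acts on $X_i\ominus X_{i-1}$ as multiplication by $1-u^{-2(N+1-i)}$. For $q=u^{2(N-j)+1}$ we have $\|B^q-P_{X_j}\|\le1/u$. Write $B=P_{H_1}P|_{H_1}$ for a projection $P$ on $H_1\oplus H_1$. Since $s/u\le1/t$, the product $T_j=(P_H(P_{H_1}P)^q)^s$ has the required properties.
\end{proof}

\section{Convergence and divergence in the method of alternating projections}\label{sec:proj}

We can now prove the main result. Recall that $\Sak_N(n)$ is the best constant in \eqref{sakai}, and $\Ritt_N(n)$ the supremum of the Ritt constants, for products of $n$ factors taken from a family of $N$ projections.

\begin{thm}\label{main}
There are absolute constants $\gamma,C>0$ with the following property. Let $N\ge3$ and $\gamma_N=\max\{\gamma,1-CN^{-1}\log N\}$. Then for all sufficiently large $n$ there exist projections $P_1,\dotsc,P_N$ on a finite-dimensional Hilbert space, a product $T=P_{i_n}\cdots P_{i_1}$ and a unit vector $e$ such that
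\begin{equation}\label{eq:reverse}
\|Te+e\|\le n^{-\gamma_N}.
\end{equation}
Furthermore, for all sufficiently large $n$,
$$n^{\gamma_N}\le\Sak_N(n)\le C_Nn^{1-2/N}\quad\text{and}\quad n^{\gamma_N}\le\Ritt_N(n)\le C_Nn^{1-2/N}.$$
\end{thm}

\begin{proof}
By Corollary~\ref{cor:proj} we can fix $N_1$ such that, for all large $\ell$, some word of length $\ell$ in $N_1$ projections maps a unit vector $e$ to within $\ell^{-1/2}$ of $-e$. Replace its letters by the products given by Lemma~\ref{lem:three} with $t=\ell^3$. These are contractions, so the errors add up along the original orbit. We obtain a product $T$ of three projections, with at most $\ell^{1+15N_1^2}$ factors, such that $\|Te+e\|\le4\ell^{-1/2}$. This gives \eqref{eq:reverse} with some absolute exponent $\gamma>0$ for all $N\ge3$. The exponent $1-CN^{-1}\log N$ is given by Corollary~\ref{cor:proj} for $N\ge N_0$, and it is negative for the remaining values of $N$ if $C$ is large. This proves \eqref{eq:reverse}.

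The upper bounds are Theorem~\ref{thm:upper} and Corollary~\ref{cor:ritt}. For the lower bounds, let $\varepsilon=n^{-\gamma_N}\le1/2$. By \eqref{eq:reverse} we have $\|e-Te\|\ge3/2$ and $1-\|Te\|^2\le2\varepsilon$, so $\Sak_N(n)\ge1/\varepsilon$. Also $\|(\lambda-T)^{-1}\|\ge(|\lambda+1|+\varepsilon)^{-1}$ for $|\lambda|>1$, and letting $\lambda\to-1$ gives $\Ritt_N(n)\ge2/\varepsilon$.
\end{proof}

\begin{rem}
The theorem does not determine the exact exponent for any single value of $N$. For $N=3$ the upper bound is $1/3$, whereas the value of $\gamma$ produced by the proof is very small. We also do not know whether the factor $\log N$ in the definition of $\gamma_N$ can be removed.
\end{rem}

In the applications we use \eqref{eq:reverse} to move between two prescribed unit vectors $u\ne v$ of a real Hilbert space. To do so, we glue this space to the space of $T$ by identifying $e$ with $(u-v)/\|u-v\|$, keeping the two orthogonal complements of this vector orthogonal to each other. All the projections then fix $u+v$, so that $Tu-v=u-Tv=\frac12\|u-v\|(Te+e)$. Hence
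\begin{equation}\label{eq:move}
\|Tu-v\|\le\tfrac12\|u-v\|n^{-\gamma_N},\qquad\ps{Tu}v=\ps{Tv}u\ge1-\tfrac14\|u-v\|^2n^{-\gamma_N}.
\end{equation}

Our first application involves the Friedrichs number $c=c(M_1,\dotsc,M_N)\in[0,1]$ introduced in \cite{BGM11}. We need only the fact that, when $M\ne X$, the inequality
\begin{equation}\label{eq:fried}
\sum_{i=1}^N\dist(x,M_i)^2\ge(N-1)(1-c)\dist(x,M)^2,\quad x\in X,
\end{equation}
holds and its constant is optimal; see \cite[Remark~3.25]{Kas11} and \cite[Section~3]{BaSe16}. For sweeps without repetitions $\|T-P_M\|$ is estimated in \cite[Section~3]{BaSe16}, and a bound for general sweeps which degrades with their length is given in \cite[Theorem~3.4]{GaMo24}. The next result shows to what extent such a loss is unavoidable when $N$ is fixed.

\begin{cor}\label{cor:rate}
Let $N\ge4$ and $M\ne X$, and let $T$ be a product of $n$ factors taken from $P_1,\dotsc,P_N$ in which each of these occurs. Then
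$$\|T-P_M\|^2\le1-\frac{1-c}{C_Nn^{1-2/(N-2)}}.$$
On the other hand, if $N\ge5$ and $n$ is sufficiently large, then there are subspaces with $1-c\ge1/(N-1)$ and such a product $T$ with $\|T-P_M\|\ge1-n^{-\gamma_{N-2}}$.
\end{cor}

\begin{proof}
Let $x_0\perp M$ and choose $m$ as in Corollary~\ref{cor:window}. Since $x_m\perp M$ and $\|x_m\|\ge\|Tx_0\|$, it follows from \eqref{eq:fried} that
$$(1-c)\|Tx_0\|^2\le C_Nn^{1-2/(N-2)}\big(\|x_0\|^2-\|Tx_0\|^2\big),$$
which gives the first claim. For the second, let $u,v$ be orthonormal. By \eqref{eq:move} there is a product $T_0$ of $n-N$ factors, taken from $N-2$ projections, such that $\|T_0u-v\|\le n^{-\gamma_{N-2}}$. Any of these projections which does not occur may be replaced by the identity and inserted. Let the other two subspaces be the lines through $u$ and $v$, and let $T=P_vT_0P_u$. Then $M=\{0\}$ and $\|T\|\ge1-n^{-\gamma_{N-2}}$, and the two lines alone contribute at least $\|x\|^2$ to the sum in \eqref{eq:fried}.
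\end{proof}

We say that an order has \emph{gaps $O((\log n)^\beta)$} if there is a constant $B$ such that, for all $n\ge2$, every index occurs among the $\lceil B(\log n)^\beta\rceil$ terms following $i_n$.

\begin{thm}\label{thm:gaps}
Let $N\ge4$.
\begin{enumerate}[\upshape(a)]
\item If the order has gaps $O((\log n)^\beta)$ for $\beta=1+1/(N-3)$, then \eqref{conv} holds for all closed subspaces $M_1,\dotsc,M_N$ and all $x_0\in X$.
\item If $N$ is sufficiently large and $\beta=1+CN^{-1}\log N$, then there are $N$ closed subspaces of a separable Hilbert space, an order with gaps $O((\log n)^\beta)$ and a vector $x_0$ whose orbit does not converge in norm.
\end{enumerate}
\end{thm}

\begin{proof}
(a) We use the notation of Section~\ref{sec:upper}. Let $E_j=E(2^j,2^{j+1})$, so that $\sum_jE_j<\infty$, and let $g_j=\lceil B(j+1)^\beta\rceil$. For large $j$ the interval $(2^j,2^{j+1}]$ contains at least $2^{j-1}/g_j$ disjoint blocks of length $g_j$, each containing every index. One of them contributes at most $2^{1-j}g_jE_j$ to $E_j$. By Corollary~\ref{cor:window} there is $m_j\in(2^j,2^{j+1}]$ such that
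$$\rho(x_{m_j})^2\le C_N2^{-j}g_j^{2-2/(N-2)}E_j=O(2^{-j}j^2E_j).$$
Moreover $V(1,m_j)\le2^{j/2}b_j$, where the sequence $b_j=\sum_{l\le j}2^{(l-j)/2}E_l^{1/2}$ is square-summable. Thus $V(1,m_j)\rho(x_{m_j})=O(jb_jE_j^{1/2})$. Since $\sum_jb_jE_j^{1/2}<\infty$, this tends to zero along a subsequence. If $1\le a\le a'\le m_j$, then by Lemma~\ref{lem:jones}
$$\|x_a-x_{a'}\|\le\|x_a-x_{m_j}\|+\|x_{a'}-x_{m_j}\|\le2\big(E(a,\infty)+2V(1,m_j)\rho(x_{m_j})\big)^{1/2}.$$
Letting $j\to\infty$ along the subsequence shows that $(x_n)$ is a Cauchy sequence. Its limit lies in every $M_i$ and differs from $x_0$ by an element of $M^\perp$, so it is $P_Mx_0$.

(b) Let $N_1\ge3$, write $\sigma=\gamma_{N_1}$ and let $\beta>1/\sigma$. We construct an example with $6N_1+6$ subspaces. The result follows on taking $N_1=\lfloor N/6\rfloor-1$ and adding copies of the whole space.

For large $j$ put $g_j=\lceil j^\beta\rceil$, and let $(e_j)$ be an orthonormal sequence. We apply \eqref{eq:move} twice with $n=g_j$. First, there is a space $H_j$ containing $e_j$ and $e_{j+1}$, with projections $P_{j,i}$, $1\le i\le N_1$, and a product $T_j$ of $g_j$ of these such that $\|T_je_j-e_{j+1}\|\le g_j^{-\sigma}$. Secondly, there is a space $Z_j$ containing unit vectors $h_j,h'_j$ at an angle $2^{-j}$, with projections $P'_{j,i}$ and a product $T'_j$ of $g_j$ of these such that
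$$c_j:=\ps{T'_jh_j}{h'_j}=\ps{T'_jh'_j}{h_j}\ge1-4^{-j}g_j^{-\sigma}.$$
At the cost of $N_1$ extra factors, we may assume that every $P'_{j,i}$ occurs in $T'_j$.

Let $X_j=H_j\otimes Z_j$ and identify $H_j$ with $H_j\otimes h_j$. On $X_j$ we use the $2N_1+2$ projections
$$Q_j=I\otimes P_{h_j},\quad Q'_j=I\otimes P_{h'_j},\quad I\otimes P'_{j,i},\quad B_{j,i}=I-(I-P_{j,i})\otimes(I-P_{h'_j}).$$
All of them occur in the product
$$U_j=Q_j(I\otimes T'_j)B_{j,N_1}\cdots B_{j,1}Q'_j(I\otimes T'_j).$$
Since each $B_{j,i}$ fixes $H_j\otimes h'_j$, we have for $x\in H_j$ that
\begin{equation}\label{eq:stage}
U_jx=c_j^2x,\qquad Q_jB_{j,i}x=P_{j,i}x+\cos^2(2^{-j})(I-P_{j,i})x.
\end{equation}

Place the spaces $X_j$ in one Hilbert space in such a way that the spaces $X_j\ominus\lin\{e_j,e_{j+1}\}$ are orthogonal to one another and to all the vectors $e_l$. Then $X_j\perp X_l$ for $|j-l|\ge2$. For each residue class modulo 3, and each of the $2N_1+2$ kinds of projection above, take the direct sum over all $j$ in the class and extend it by the identity. This gives $6N_1+6$ projections, and from now on we read all products as words in these. For $1\le i\le N_1$ consider the sweep
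$$W_{j,i}=U_{j+1}U_jU_{j-1}(Q_jB_{j,i})^{g_j}.$$
It has length $O(j^\beta)$ and contains all the projections. On $H_j$ the product $U_{j+1}$ multiplies $e_{j+1}$ by $c_{j+1}^2$ and fixes $H_j\ominus\RR e_{j+1}$, because the latter space is orthogonal to $X_l$ for all $l\equiv j+1\pmod3$. In the same way $U_{j-1}$ multiplies $e_j$ by $c_{j-1}^2$ and fixes $H_j\ominus\RR e_j$. So by \eqref{eq:stage} the space $H_j$ is invariant under $W_{j,i}$, and on this space
$$\big\|W_{j,i}-P_{j,i}-\cos^{2g_j}(2^{-j})(I-P_{j,i})\big\|=O(4^{-j}g_j^{-\sigma}).$$
Let $m_j=\lceil4^j(\log j)^2/g_j\rceil$. Then $\cos^{2g_jm_j}(2^{-j})\le\exp(-(\log j)^2)$, and hence on $H_j$
$$\|W_{j,i}^{m_j}-P_{j,i}\|=O\big(g_j^{-1-\sigma}(\log j)^2\big).$$
Replace each of the $g_j$ factors $P_{j,i}$ of $T_j$ by $W_{j,i}^{m_j}$. The resulting word, which we call stage $j$, maps $e_j$ to within $\varepsilon_j=O(j^{-\beta\sigma}(\log j)^2)$ of $e_{j+1}$.

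Since $\beta\sigma>1$, we can choose $j_0$ such that $\sum_{j\ge j_0}\varepsilon_j<1/2$. Start at $x_0=e_{j_0}$ and run through the stages $j\ge j_0$ in turn. The orbit passes within $1/2$ of every $e_j$ with $j\ge j_0$, so it does not converge in norm. Finally, stage $j$ has length at least $4^j$, so the stage containing time $n$ has index $j=O(\log n)$. The order is a concatenation of sweeps, and those in stages $j$ and $j+1$ have length $O(j^\beta)$. It therefore has gaps $O((\log n)^\beta)$.
\end{proof}

\begin{rem}
\begin{enumerate}[(a)]
\item If the indices are chosen independently and uniformly at random, then by the Borel--Cantelli lemma the order almost surely has gaps $O(\log n)$. So part (a) of Theorem~\ref{thm:gaps} contains the almost sure convergence proved in \cite{MCB22}. Part (b) shows that no larger power of $\log n$ is sufficient for all $N$.
\item Without a restriction on the gaps, divergence can be fast. In the proof of (b), keep only the spaces $H_j$ and the products $T_j$, and take direct sums over even and over odd $j$. For any $\beta>1/\gamma_{N_1}$ this gives $2N_1$ subspaces and an orbit which passes within $1/2$ of $e_j$ by time $O(j^{1+\beta})$, for all large $j$. The exponent can be made arbitrarily close to 2 by taking $N_1$ large. It cannot be less than 2 even for infinitely many subspaces, because $V(0,n)\le n^{1/2}\|x_0\|$ for every orbit.
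\end{enumerate}
\end{rem}

\end{document}
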